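\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Asymptotic Sidon bases of order 3 with small summands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pilatte proved that there is a Sidon set $S\subset\N$ such that every large integer $n$ is a sum $s_1+s_2+s_3$ of three elements of $S$. We show that, for any $\eps>0$, one can also require $s_1s_2s_3\leq n^{19/8+\eps}$. A set with the growth rate $x^{\sqrt2-1+o(1)}$ of Ruzsa's Sidon sequence cannot achieve any exponent below $1+\sqrt2$, and $19/8$ lies beyond this barrier. The proof is elementary. It rests on a way of nesting parabolas over different finite fields without creating repeated differences.
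\end{abstract}

\maketitle

\section{Introduction}

A subset $S$ of an abelian group is a \emph{Sidon set} if the equation $s_1+s_2=s_3+s_4$ has no solutions in $S$ other than those with $\{s_1,s_2\}=\{s_3,s_4\}$. For $S\subset\N$, let
\[
S(x):=|S\cap[1,x]|.
\]
Every Sidon set satisfies $S(x)\ll x^{1/2}$, and Erd\H{o}s conjectured that for each $\eps>0$ there is one with $S(x)\gg x^{1/2-\eps}$. The closest approach to this conjecture is due to Ruzsa \cite{ruzsa}, who used logarithms of primes to obtain
\[
S(x)=x^{\sqrt2-1+o(1)}.
\]
Cilleruelo \cite{cilleruelo} later reached the same exponent with discrete logarithms.

A set $S\subset\N$ is an \emph{asymptotic basis of order $k$} if all large integers are sums of $k$ of its elements. A Sidon set is never an asymptotic basis of order $2$, and Erd\H{o}s, S\'ark\"ozy and S\'os \cite{ess} asked whether order $3$ is possible. After work of Deshouillers and Plagne \cite{dp}, Kiss \cite{kiss}, Kiss, Rozgonyi and S\'andor \cite{krs} and Cilleruelo \cite{cilleruelobasis}, the question was answered positively by Pilatte \cite{pilatte}. He combined Cilleruelo's discrete logarithms with an equidistribution theorem of Sawin \cite{sawin}.

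In Pilatte's representations of $n$, all three summands have size $n^{1-o(1)}$. Niu \cite{niu} refined the construction so that one summand is at most $n^{0.9473+\eps}$. We measure the three summands together. Say that $S$ is an asymptotic basis of order $3$ and \emph{weight $\omega$} if every large integer $n$ has a representation
\[
n=s_1+s_2+s_3,\qquad s_1,s_2,s_3\in S,\qquad s_1s_2s_3\leq n^{\omega}.
\]

\begin{problem}\label{problem}
How small can the weight of an asymptotic Sidon basis of order $3$ be?
\end{problem}

The weight behaves like a real-valued order. If $S(x)\leq x^{\alpha+o(1)}$, a dyadic decomposition shows that at most $x^{\alpha\omega+o(1)}$ triples of elements of $S$ have product at most $x^\omega$. Hence a basis of weight $\omega$ must satisfy
\begin{equation}\label{eq:barrier}
\omega\geq 1/\alpha .
\end{equation}
In particular, $\omega\geq2$ for Sidon sets. The sets of Ruzsa, Cilleruelo, Pilatte and Niu all have $\alpha\leq\sqrt2-1$, so no set with their rate of growth has weight less than $1+\sqrt2=2.414\ldots$. Our main result goes below this value.

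\begin{theorem}\label{thm:main}
For every $\eps>0$, there is a Sidon set $S\subset\N$ such that every sufficiently large integer $n$ can be written as $n=s_1+s_2+s_3$ with $s_1,s_2,s_3\in S$ and
\[
s_1s_2s_3\leq n^{19/8+\eps}.
\]
\end{theorem}

The results compare as follows.
\begin{center}
\begin{tabular}{c|c}
Weight of an asymptotic Sidon basis of order 3 & Reference\\ \hline
$3$ & Pilatte \cite{pilatte}\\
$2.9473+\eps$ & Niu \cite{niu}\\
$2.375+\eps$ & Theorem \ref{thm:main}
\end{tabular}
\end{center}
The largest summand is at least $n/3$, so the smallest one in Theorem \ref{thm:main} is at most $n^{11/16+\eps}$. Thus the theorem contains the main results of both \cite{pilatte} and \cite{niu}. Its proof does not use Sawin's theorem.

By \eqref{eq:barrier}, our set has to be denser than Ruzsa's at infinitely many scales. The densest finite Sidon sets are well known: one example, going back to Erd\H{o}s and Tur\'an \cite{et}, is the parabola $\{(x,x^2):x\in K\}$ over a finite field $K$ of odd order. Erd\H{o}s and Kr\"uckeberg \cite{kruckeberg} joined dense finite sets into infinite Sidon sequences, in the latter case by deleting one new element for each old difference. The cost of this procedure is a long sparse stretch after each dense block. If the block has about $N^{1/2}$ elements in $[1,N]$, the elements of the next one are at least about $N$ apart on average. At $x=N^{3/2}$ there are then only $O(x^{1/3})$ elements, which leaves no room to prove that they form a basis of order $3$.

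The main new ingredient, Lemma \ref{lem:link}, brings consecutive blocks closer together by a power of $N$. Suppose that $K$ and $K'$ have a common subfield $F$ and that $|K|<|K'|<|K|^2$. The differences of the parabola over $K'$ are the vectors $(u,u(y+y'))$ with $u=y-y'$. We position the planes $K^2$ and $K'^2$ so that such a vector lies in $K^2$ only if $u\in F$. The factor $u$ then cancels when we compute the slope of the vector in $K^2$. As a result, we can keep a positive proportion of each parabola while making the two sets of slopes disjoint. We apply this to a chain of fields whose degrees are multiplied alternately by $3/2$ and by slightly less than $2$. The exponent $19/8$ comes from this pattern (Lemma \ref{lem:sizes}).

The Sidon property and the Cauchy--Schwarz inequality show that fairly many integers are sums of three elements of the required sizes. To reach all integers, we cut our sets into pieces and translate the pieces at random. Congruence conditions force the translations to cancel from the equation $s_1+s_2=s_3+s_4$. Finite Sidon bases were used for a related purpose by Cilleruelo \cite{cilleruelobasis}, and the idea of inserting random digits between the algebraic ones is Pilatte's.

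We do not settle Problem \ref{problem}, where the natural guess is that every weight $\omega>2$ is possible. In a Sidon set, at most $x^{(\omega-1)/2+o(1)}$ pairs have product $O(x^{\omega-1})$, so a Sidon basis of weight $\omega$ satisfies $S(x)\geq x^{(3-\omega)/2-o(1)}$. The guess would therefore imply the conjecture of Erd\H{o}s stated above.

\section{Notation}

We use $O(\cdot)$, $\ll$ and $\gg$ with absolute implied constants, unless a subscript indicates a dependence. The notation $o(\cdot)$ and the word ``large'' may depend on all the constants fixed in Section \ref{sec:construction}.

By the \emph{differences} of a set $A$ we mean the elements $a-a'$ with $a,a'\in A$ and $a\neq a'$.

\begin{definition}[Distinct differences]
A family $(A_i)$ of subsets of an abelian group has \emph{distinct differences} if every non-zero element of the group equals $a-a'$ for at most one triple $(i,a,a')$ with $a,a'\in A_i$.
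\end{definition}

\begin{definition}[Generic representation]
A representation $n=z_1+z_2+z_3$ in positive integers is \emph{generic} if $|c_1z_1+c_2z_2+c_3z_3|>n^{1/100}$ for every non-zero $(c_1,c_2,c_3)\in\{-2,\ldots,2\}^3$.
\end{definition}

The summands of a generic representation are distinct and exceed $n^{1/100}$.

\section{Construction}\label{sec:construction}

We start with the lemma that links two parabolas.

\begin{lemma}\label{lem:link}
Let $K$ and $K'$ be finite fields of odd characteristic $p$ with a common subfield $F$, and suppose that $|K|\leq|K'|<|K|^2$. Let $\lambda:K\to\F_p$ be $\F_p$-linear. Then there are an injective linear map $\Phi:F\times K'\to K^2$ and a set $Y\subset K'$ with $|Y|\geq|K'|/p$ having the following property. If $y,y'\in Y$ and $y-y'\in F\setminus\{0\}$, then
\[
\Phi(y-y',\,y^2-y'^2)=(v,vz)
\]
for some $v,z\in K$ with $v\neq0$ and $\lambda(z)=0$.
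\end{lemma}

\begin{proof}
Let $a=[K:F]$, so that $a\leq[K':F]\leq2a-1$. Write $K'=H_0\oplus H_1$ as a vector space over $F$, where $F\subset H_0$, $\dim H_0=a$ and $\dim H_1\leq a-1$. Choose $F$-linear maps $\phi,\psi:K'\to K$ such that
\begin{itemize}
\item $\phi$ vanishes on $H_1$ and is injective on $H_0$;
\item $\psi$ vanishes on $H_0$, is injective on $H_1$, and satisfies $\psi(K')\cap F=\{0\}$.
\end{itemize}
The map $\Phi(u,w):=(u+\psi(w),\phi(w))$ is then injective. Since $1+2\psi(y)$ is never zero, we may define
\[
Y:=\Big\{y\in K':\ \lambda\Big(\frac{\phi(y)}{1+2\psi(y)}\Big)=0\Big\}.
\]
Once the $H_1$-component of $y$ is fixed, this is one homogeneous $\F_p$-linear condition on its $H_0$-component. Hence $|Y|\geq|K'|/p$.

Let $y,y'\in Y$ with $u:=y-y'\in F\setminus\{0\}$. Then $\psi(y)=\psi(y')$, so $F$-linearity gives
\[
\Phi\big(u,u(y+y')\big)=\big(u(1+2\psi(y)),\ u(\phi(y)+\phi(y'))\big).
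\]
The first coordinate is non-zero, and the ratio of the second to the first is
\[
z=\frac{\phi(y)}{1+2\psi(y)}+\frac{\phi(y')}{1+2\psi(y')},
\]
which lies in the kernel of $\lambda$.
\end{proof}

We now fix the parameters. Let $\eps>0$, and let $0<\eta<\min(\eps,1/100)$ be sufficiently small in terms of $\eps$.

\begin{definition}[$k_j$, $r_j$, $\gamma$]\label{def:degrees}
As $\log3/\log2$ is irrational, there are positive integers $u,v,u',v'$ such that $\rho:=2^u/3^v$ and $\rho':=3^{v'}/2^{u'}$ both lie in $(2-\eta,2)$. Let $k_0:=2^{u'+1}3^v$ and
\[
k_{j+1}:=\begin{cases}
3k_j/2 & \text{if $j$ is even},\\
\rho k_j & \text{if $j$ is odd and } 3^v\mid k_j,\\
\rho' k_j & \text{if $j$ is odd and } 3^v\nmid k_j.
\end{cases}
\]
By induction, $k_j$ is an integer with no prime factors other than $2$ and $3$, and it is even whenever $j$ is even. (In the last case, $k_j\geq k_0$ forces $2^{u'+1}\mid k_j$.) Let $r_j:=\gcd(k_j,k_{j+1})$. Since $k_{j+1}<2k_j$, we have
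\begin{equation}\label{eq:room}
k_{j+1}\leq 2k_j-r_j .
\end{equation}
The ratio $r_j/k_j$ takes at most three values, so we may fix $0<\gamma\leq\eta$ with $r_j\geq100\gamma k_j$ for all $j$.
\end{definition}

Set
\[
\kappa:=\frac{\gamma}{100},\qquad \xi:=\frac{\gamma}{10^5},\qquad M:=\Big\lceil\frac{200}{\xi}\Big\rceil,\qquad \nu:=\frac{\kappa}{600M}.
\]
Finally, fix an odd prime $p$ so large that $b:=4p$ satisfies
\begin{equation}\label{eq:plarge}
b^{\nu/(5M)}\geq10\qquad\text{and}\qquad p^{\gamma}\geq3b^{\gamma/2}.
\end{equation}

\begin{definition}[$P_j$, $L_j$, $E_j$, $V_d$]\label{def:chain}
Let $K_j:=\F_{p^{k_j}}$, $F_j:=\F_{p^{r_j}}$ and $L_j:=K_j^2$. Put $Y_0:=K_0$. Given $Y_j\subset K_j$, choose by averaging an $\F_p$-linear map $\lambda_j:K_j\to\F_p$ that takes the value $1$ on at least $(|Y_j|-1)/p$ elements of $Y_j$, and let
\[
P_j:=\{(x,x^2):\ x\in Y_j,\ \lambda_j(x)=1\}\subset L_j .
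\]
Let $\Phi_j:F_j\times K_{j+1}\to L_j$ and $Y_{j+1}\subset K_{j+1}$ be given by Lemma \ref{lem:link}, applied to $K_j$, $K_{j+1}$, $F_j$ and $\lambda_j$. Each $P_j$ is a Sidon set with $p^{k_j-3}\leq|P_j|\leq p^{k_j}$.

We build $\F_p$-vector spaces $E_0\subset E_1\subset\cdots$ with $L_j\subset E_j$, starting from $E_0:=L_0$.
\begin{itemize}
\item If $j$ is even, then $r_j=k_j/2$ and $\Phi_j$ is bijective, so $\Phi_j^{-1}$ embeds $L_j$ in $L_{j+1}$. We extend this map to an embedding of $E_j$ in $L_{j+1}$, and set $E_{j+1}:=L_{j+1}$.
\item If $j$ is odd, then $E_j=L_j$. We let $E_{j+1}$ be the quotient of $L_j\oplus L_{j+1}$ in which each $w\in F_j\times K_{j+1}$ is identified with $\Phi_j(w)$.
\end{itemize}
In the second case $\dim E_{j+1}=2k_j+k_{j+1}-r_j<3k_{j+1}=\dim L_{j+2}$, so the extension required at the next step exists. Write $e_j:=\dim E_j$. Choose a basis of $V:=\bigcup_jE_j$ such that $E_j=V_{e_j}$ for all $j$, where $V_d$ is the span of the first $d$ basis vectors.
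\end{definition}

For every $j$, the construction gives
\begin{equation}\label{eq:glue}
L_j\cap L_{j+1}=F_j\times K_{j+1},\qquad e_{j+1}=2k_j+k_{j+1}-r_j,\qquad 2k_j\leq e_j\leq(2+O(\eta))k_j,
\end{equation}
where the intersection is written in the coordinates of $L_{j+1}$, and $\Phi_j$ converts these to the coordinates of $L_j$. Each difference of $P_j$ has the form $(v,vz)$ with $v\neq0$ and $\lambda_j(z)=2$. Lemma \ref{lem:link} therefore shows that
\begin{equation}\label{eq:consecutive}
\text{$P_j$ and $P_{j+1}$ have no difference in common.}
\end{equation}

For each large $d$ we shall cut three sets out of these parabolas, whose sumset will fill much of $V_d$. Their sizes are governed by the following quantities.

\begin{definition}[$j$, $f$, $\sigma$, $i$, $d_2$, $d_3$]\label{def:sizes}
Let $d$ be large, and define $j=j(d)$ by $e_j<d\leq e_{j+1}$. Put
\[
f:=\max\Big(r_j,\ \big\lfloor 2k_j+\tfrac12k_{j+1}-(1+\gamma)d\big\rfloor\Big),\qquad
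\sigma:=\max\big(k_{j-2},\ k_j-f+\lceil2\gamma d\rceil\big).
\]
Let $i$ be the least index with $k_i\geq\sigma$, and set $d_2:=e_j$ and $d_3:=e_i-k_i+\sigma$. All of these depend on $d$.
\end{definition}

\begin{lemma}\label{lem:sizes}
For large $d$ we have $j-2\leq i\leq j$ and $d/6\leq d_3\leq d_2\leq d$. Moreover,
\[
d_2+d_3\leq\Big(\frac{11}{8}+\frac\eps2\Big)d .
\]
\end{lemma}

\begin{proof}
Since $d\leq4k_j$, we have $k_j-f+\lceil2\gamma d\rceil\leq k_j-r_j+9\gamma k_j$. This is at most $k_j$, so $j-2\leq i\leq j$. If $j$ is even, then \eqref{eq:room} gives
\[
k_{j-1}\geq\tfrac12k_j+\tfrac12r_{j-1}\geq\tfrac12k_j+25\gamma k_j\geq k_j-r_j+9\gamma k_j,
\]
so in that case $i\leq j-1$. Also $d\geq e_j\geq d_3\geq2k_{j-2}\geq2k_j/3\geq d/6$.

By \eqref{eq:glue}, $d_2+d_3=2k_j+k_i+\sigma+O(\eta k_j)$. If $i=j-2$, then $\sigma=k_{j-2}$, and $d>2k_j$ implies that
\begin{equation}\label{eq:caseone}
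\frac{d_2+d_3}{d}\leq\frac{k_j+k_{j-2}}{k_j}+O(\eta).
\end{equation}
If $i>j-2$, then $k_{i-1}<\sigma=k_j-f+\lceil2\gamma d\rceil$, and the definition of $f$ gives $d\geq k_j+\frac12k_{j+1}+\sigma-O(\eta k_j)$. Hence
\begin{equation}\label{eq:casetwo}
\frac{d_2+d_3}{d}\leq\frac{2k_j+k_i+\sigma}{k_j+\frac12k_{j+1}+\sigma}+O(\eta)
\leq\frac{2k_j+k_i+k_{i-1}}{k_j+\frac12k_{j+1}+k_{i-1}}+O(\eta).
\end{equation}
Up to errors $O(\eta)$, the bounds \eqref{eq:caseone} and \eqref{eq:casetwo} take the following values.
\begin{center}
\begin{tabular}{c|c|ccc}
 & $k_{j-2}:k_{j-1}:k_j:k_{j+1}$ & $i=j-2$ & $i=j-1$ & $i=j$\\ \hline
$j$ odd & $1:2:3:6$ & $4/3$ & $9/7$ & $11/8$\\
$j$ even & $2:3:6:9$ & $4/3$ & $34/25$ & does not occur
\end{tabular}
\end{center}
The largest entry is $11/8$, and the lemma follows if $\eta$ is small enough.
\end{proof}

\begin{lemma}\label{lem:sets}
There is a family of sets $A_{d,1}\subset V_d$, $A_{d,2}\subset L_j\subset V_{d_2}$ and $A_{d,3}\subset V_{d_3}$, defined for all large $d$, such that
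\begin{enumerate}[label=(\roman*)]
\item the whole family has distinct differences;
\item every coset of $L_j$ contains at most $p^f$ elements of $A_{d,1}$;
\item $|A_{d,1}|\gg_p p^{f+d-2k_j}/d$, \ $|A_{d,2}|\gg_p p^{k_j}/d$ \ and \ $|A_{d,3}|\gg_p p^{\sigma}/d$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each sufficiently large $j$ in turn, we make a collection of sets out of $P_j$, which we call the sets of level $j$. They will be of two kinds, \emph{lifted} and \emph{plain}, with at most $p^{k_j}$ elements in total. Let $\Delta_j\subset E_j$ be the set of all differences of the sets of level less than $j$, so that $|\Delta_j|\leq2p^{2k_{j-1}}$. The total size of the lifted sets of level $j$ will be
\[
z_j:=\sum_{\substack{e_j<d\leq e_{j+1}\\ f>r_j}}p^{f+d-2k_j}\leq\sum_{d>e_j}p^{k_{j+1}/2-\gamma d}=o\big(p^{k_{j+1}/2}\big).
\]
The plain sets of level $j$ will be subsets of $P_j$.

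By \eqref{eq:consecutive}, at most $|\Delta_{j-1}|+z_{j-1}^2$ elements of $\Delta_j$ are differences of $P_j$. This number is $o(p^{k_j})$, because $k_j\geq2.9k_{j-2}$. Each such difference arises from only one ordered pair in $P_j$. Deleting an element of each of these pairs leaves a set $P_j'$ with $|P_j'|\geq|P_j|/2$ and with no difference in $\Delta_j$.

Fix a linear projection $\pi_j$ of $E_{j+1}$ onto $L_j$. We claim that some $Z_j\subset P_j'$ of size $z_j$ has no difference in $\pi_j(\Delta_j)$. If $j$ is odd, then $E_j=L_j$ and $\pi_j(\Delta_j)=\Delta_j$, so any subset of size $z_j=o(p^{k_j})$ will do. If $j$ is even, join two elements of $P_j'$ when their difference lies in $\pi_j(\Delta_j)$. This graph has at most $|\Delta_j|$ edges, so by Tur\'an's theorem it has an independent set of size at least
\[
\frac{|P_j'|^2}{|P_j'|+2|\Delta_j|}\gg_p p^{2k_j-2k_{j-1}}\geq p^{0.9k_j}.
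\]
As $z_j\leq p^{3k_j/4}$ in this case, the claim follows.

Split $Z_j$ into parts of size $p^{f+d-2k_j}$, one for each $d$ occurring in the sum that defines $z_j$. The space $V_d\cap\ker\pi_j$ is a complement of $L_j$ in $V_d$ and has $p^{d-2k_j}$ elements. Add one of its vectors to each element of the part indexed by $d$, using every vector exactly $p^f$ times. The resulting set is $A_{d,1}$, and it satisfies (ii) and (iii). These are the lifted sets of level $j$. For the plain sets, split $P_j'\setminus Z_j$ into nearly equal parts $P_j(d,l)$, indexed by $1\leq d\leq e_{j+3}$ and $l\in\{1,2,3\}$. Each has size $\gg_p p^{k_j}/k_j$.

The map $\pi_j$ sends the sets of level $j$ bijectively onto disjoint subsets of the Sidon set $P_j$, so these sets have distinct differences. None of their differences lies in $\Delta_j$, by the choice of $P_j'$ for the plain sets and of $Z_j$ for the lifted sets. Hence the sets of all levels together have distinct differences. This remains true if we replace each set by a translate of a subset.

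It remains to define the other sets $A_{d,l}$. Let $j=j(d)$ and put $A_{d,2}:=P_j(d,2)$. Some coset of $V_{d_3}$ in $E_i$ contains a proportion at least $p^{d_3-e_i}=p^{\sigma-k_i}$ of $P_i(d,3)$. We translate this portion into $V_{d_3}$ and call it $A_{d,3}$. If $f=r_j$, we obtain $A_{d,1}$ in the same way from $P_{j+1}(d,1)$ and a coset of $V_d$ in $E_{j+1}$. By \eqref{eq:glue}, it has size
\[
\gg_p p^{k_{j+1}+d-e_{j+1}}/d=p^{r_j+d-2k_j}/d .
\]
Two points $(y,y^2)$ and $(y',y'^2)$ of $P_{j+1}$ are congruent modulo $L_j$ only if $y-y'\in F_j$, which gives (ii).
\end{proof}

We now pass from $V$ to the integers. The next lemma, proved in Appendix \ref{sec:appendix}, provides the congruence conditions mentioned in the introduction.

\begin{lemma}\label{lem:tags}
Let $q$ be a sufficiently large integer and let $\mathcal M$ be a non-empty set with $|\mathcal M|\leq(\log q)^2$. There are disjoint non-empty sets $D_t\subset\Z/q\Z$, indexed by a set $T$, and a partition of $T$ into classes $T(m,l)$, with $m\in\mathcal M$ and $l\in\{1,2,3\}$, such that the following hold.
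\begin{enumerate}[label=(\roman*)]
\item If $D_{t_1}+D_{t_2}$ meets $D_{t_3}+D_{t_4}$, then $\{t_1,t_2\}=\{t_3,t_4\}$.
\item For all $n\in\Z/q\Z$ and $m\in\mathcal M$, there are at least $q^{1/5}$ elements $t_1\in T(m,1)$ such that $n\in D_{t_1}+D_{t_2}+D_{t_3}$ for some $t_2\in T(m,2)$ and $t_3\in T(m,3)$.
\end{enumerate}
\end{lemma}

We write integers in base $b=4p$, with digit positions $0,1,2,\ldots$.

\begin{definition}[$\iota$, $d(m)$, $W_m$]\label{def:digits}
Call a position \emph{free} if it lies in one of the blocks $I_g:=[2^g,(1+\kappa)2^g)\cap\Z$, where $g\geq0$. For $a\in V$, let $\iota(a)$ be the integer whose digits in the successive non-free positions are the coordinates of $a$, taken in $\{0,\ldots,p-1\}$, and whose free digits are zero. Let $d(m)$ be the number of non-free positions less than $m$. Let $W_m$ be the set of integers
\[
w=\sum_{2^g<m}w_g\,b^{2^g},\qquad w_g\in\Z,\quad 0\leq w_g<\tfrac12\,b^{|I_g\cap[0,m)|}.
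\]
\end{definition}

For large $m$ we have
\begin{equation}\label{eq:free}
m-d(m)\leq3\kappa m\qquad\text{and}\qquad \frac{b^{m-d(m)}}{2m}\leq|W_m|\leq b^{m-d(m)}.
\end{equation}

\begin{definition}[$q_h$, $t_h$, $\tau_h$, $S_0$]\label{def:S0}
The \emph{epoch} of a positive integer $m$ is the integer $h$ with $M^h\leq m<M^{h+1}$. For each large $h$, choose a prime $q_h$ with $b^{\nu M^h}\leq q_h\leq b^{2\nu M^h}$. Apply Lemma \ref{lem:tags} with $q=q_h$, taking for $\mathcal M$ the integers of epochs $h-1$, $h$ and $h+1$. Denote the resulting index set and classes by $T_h$ and $T_h(m,l)$. If an integer $z$ lies in $D_t$ modulo $q_h$, we write $t_h(z):=t$. The set $S_0$ is chosen at random in two steps.

\begin{itemize}
\item For $t\in T_h$, let $\tau_h(t)$ be a uniformly random integer in $[0,b^{m+1})$ if $t\in T_h(m,1)$ for some $m$ of epoch $h$, and let $\tau_h(t):=0$ otherwise. These choices are independent.
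\item Call an integer $z$ \emph{admissible} for $a\in A_{d,l}$ if there is an integer $m$ with $d(m)=d$, of epoch $h$ say, such that $z\geq b^{m/100}$,
\begin{equation}\label{eq:admissible}
t_{h'}(z)\in T_{h'}(m,l)\ \text{ for } h'\in\{h-1,h,h+1\},\qquad\text{and}\qquad z-\iota(a)-\tau_h(t_h(z))\in W_m .
\end{equation}
For each large $d$, each $l$ and each $a\in A_{d,l}$, choose one admissible integer, if there is any, uniformly and independently at random.
\end{itemize}
Let $S_0\subset\N$ be the set of integers chosen in the second step.
\end{definition}

By \eqref{eq:free} and the bound $|T_h|\leq q_h$, an element of $A_{d,l}$ has at most $b^{5\kappa d}$ admissible integers when $d$ is large. The set $S$ of Theorem \ref{thm:main} will be a subset of $S_0$.

\section{Sidon property}

\begin{lemma}\label{lem:sidon}
For all large $n$, the set $S_0\cap(n^{\xi},n]$ is a Sidon set, whatever the random choices.
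\end{lemma}

\begin{proof}
Suppose that $z_1+z_2=z_3+z_4$ in this set. Let $z_s$ be the integer chosen for $a_s\in A_{d(m_s),l_s}$, where $m_s$ is as in \eqref{eq:admissible}. Since $b^{m_s/100}\leq z_s<b^{m_s+2}$, we have
\[
\xi\log_bn-2<m_s\leq100\log_bn .
\]
The ratio of any two of the $m_s$ is thus less than $M$, so there is an $h$ such that each $m_s$ has epoch $h-1$ or $h$. Both $t_{h-1}(z_s)$ and $t_h(z_s)$ are then defined. As $\tau_{h'}(t_{h'}(z_s))=0$ unless $h'$ is the epoch of $m_s$, we can write
\[
z_s=\iota(a_s)+w_s+\tau_{h-1}(t_{h-1}(z_s))+\tau_h(t_h(z_s)),\qquad w_s\in W_{m_s}.
\]
By Lemma \ref{lem:tags}(i), $\{t_{h'}(z_1),t_{h'}(z_2)\}=\{t_{h'}(z_3),t_{h'}(z_4)\}$ for $h'\in\{h-1,h\}$. The translations therefore cancel, leaving
\[
\iota(a_1)+w_1+\iota(a_2)+w_2=\iota(a_3)+w_3+\iota(a_4)+w_4 .
\]
On neither side does a carry leave a block $I_g$ or a non-free position. Comparing the non-free digits modulo $p$, we get $a_1+a_2=a_3+a_4$ in $V$.

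We may assume that $t_h(z_1)=t_h(z_3)$ and $t_h(z_2)=t_h(z_4)$. The classes $T_h(m,l)$ are disjoint, so $a_1$ and $a_3$ come from the same set of the family, and so do $a_2$ and $a_4$. If $a_1=a_3$, then $z_1=z_3$. Otherwise $a_1-a_3=a_4-a_2\neq0$, and Lemma \ref{lem:sets}(i) shows that all four come from the same set and that $a_1=a_4$. Then $z_1=z_4$.
\end{proof}

Thus every non-trivial solution in $S_0$ involves an element much smaller than the largest one. There are few such solutions, and we can remove them.

\begin{lemma}\label{lem:thinning}
Suppose that, for every large $n$, we are given a family $\mathcal R_n$ of at least $n^{\gamma/4}$ three-element subsets of $S_0$, each forming a generic representation of $n$. Then there is a Sidon set $S\subset S_0$ that contains a member of $\mathcal R_n$ for every large $n$.
\end{lemma}

\begin{proof}
By a \emph{relation} we mean a solution of $z_1+z_2=z_3+z_4$ in $S_0$ with $\{z_1,z_2\}\neq\{z_3,z_4\}$. No integer appears on both sides of a relation. Keep each $z\in S_0$ independently with probability $z^{-\gamma/40}$. Then remove the largest entry of every relation whose entries were all kept. What remains is a Sidon set $S$.

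Let $n$ be large, and consider only relations contained in $[1,n]$. We claim that each $z\in S_0\cap(n^\xi,n]$ lies in $O(n^{2\xi})$ of them. By Lemma \ref{lem:sidon}, such a relation has an entry $z'\leq n^\xi$. Given $z'$ and the positions of $z$ and $z'$, the other two entries have a prescribed sum or a prescribed non-zero difference. There are at most two possibilities in which both exceed $n^\xi$, again by Lemma \ref{lem:sidon}, and at most $2n^\xi$ others. This proves the claim.

For $R\in\mathcal R_n$, let $\Gamma(R)$ be the set of integers $z\notin R$ with $z>n^{1/101}$ that occur in a relation meeting $R$. Then $|\Gamma(R)|\ll n^{2\xi}$. Every relation that meets $R$ also meets $\Gamma(R)$. Otherwise, some non-trivial combination of the elements of $R$ with coefficients in $\{-2,\ldots,2\}$ would have absolute value at most $3n^{1/101}$, whereas $R$ is generic.

Hence $R\subset S$ whenever all of $R$ and none of $\Gamma(R)$ is kept. This event has probability at least
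\[
n^{-3\gamma/40}\big(1-O(n^{2\xi-\gamma/4040})\big)\geq\tfrac12n^{-3\gamma/40}.
\]
The members of $\mathcal R_n$ are pairwise disjoint, by Lemma \ref{lem:sidon}. By the claim, each integer therefore lies in $O(n^{2\xi})$ of the sets $R\cup\Gamma(R)$, and we can greedily select $\gg n^{\gamma/4-4\xi}$ of these sets that are pairwise disjoint. The corresponding events are independent. So the probability that $S$ contains no member of $\mathcal R_n$ is at most $\exp(-n^{\gamma/10})$, and the Borel--Cantelli lemma completes the proof.
\end{proof}

\section{Asymptotic basis of order 3}

\begin{lemma}\label{lem:popular}
For large $d$, at least $p^d/d^4$ vectors $v\in V_d$ have at least $p^{\gamma d}$ representations $v=a_1+a_2+a_3$ with $a_l\in A_{d,l}$. Two different representations of the same vector differ in all three summands.
\end{lemma}

\begin{proof}
Write $A_l:=A_{d,l}$. The second assertion follows from Lemma \ref{lem:sets}(i). For the same reason, $U:=A_1+A_3$ has exactly $|A_1||A_3|$ elements. By Lemma \ref{lem:sets}(ii), each coset of $L_j$ contains at most $p^f|A_3|$ of them.

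Let $r(v)$ be the number of representations of $v$. Since $f+\sigma\geq k_j+2\gamma d$, Lemma \ref{lem:sets}(iii) shows that the mean of $r$ on $V_d$ is
\[
\frac{|A_1||A_2||A_3|}{p^d}\gg_p\frac{p^{f+\sigma-k_j}}{d^3}\geq\frac{p^{2\gamma d}}{d^3}.
\]
The sum $\sum_vr(v)^2$ counts the solutions of $a+u=a'+u'$ with $a,a'\in A_2$ and $u,u'\in U$. If $u\neq u'$, then $u-u'\in L_j$, and the pair $(u,u')$ determines $(a,a')$ because $A_2$ is a Sidon set. Therefore
\[
\sum_vr(v)^2\leq|A_2||U|+p^f|A_3||U|\leq2p^f|A_1||A_3|^2 ,
\]
where we used $|A_2|\ll|L_j|^{1/2}=p^{k_j}=o(p^f|A_3|)$. The vectors at which $r$ is at least half of its mean account for at least half of $\sum_vr(v)$. By the Cauchy--Schwarz inequality, their number is at least
\[
\frac{\big(\sum_vr(v)\big)^2}{4\sum_vr(v)^2}\geq\frac{|A_1||A_2|^2}{8p^f}\gg_p\frac{p^d}{d^3}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:basis}
With probability $1$, for every large $n$ there are at least $n^{\gamma/4}$ sets $\{z_1,z_2,z_3\}\subset S_0$ that form a generic representation of $n$ and satisfy $z_1z_2z_3\leq n^{19/8+\eps}$.
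\end{lemma}

\begin{proof}
Define $m$ by $b^m\leq n<b^{m+1}$. Let $h$ be the epoch of $m$, and put $d:=d(m)$ and $Q:=q_{h-1}q_hq_{h+1}$. Then $Q$ is coprime to $b$, and
\[
Q\leq b^{6\nu Mm}=b^{\kappa m/100}.
\]
Let $g$ be the integer with $m/50<2^g\leq m/25$. The block $I_g$ lies below position $m$ and has length at least $\kappa m/50$. Hence at least half of the elements $w\in W_m$ satisfy $w_g\geq300Q$.

We first find a suitable translation. Let $v$ be one of the vectors given by Lemma \ref{lem:popular}. If $v=a_1+a_2+a_3$, the sum $\iota(a_1)+\iota(a_2)+\iota(a_3)$ involves no carries, and its non-free digits are less than $3p$ and congruent modulo $p$ to the coordinates of $v$. This sum therefore takes at most $3^d$ values. By \eqref{eq:plarge}, one of these values, say $N(v)$, arises from at least $b^{\gamma d/2}$ representations of $v$. Let $\Sigma\subset[0,b^m)$ be the set of all integers $N(v)+w$, with $v$ as above, $w\in W_m$ and $w_g\geq300Q$. The digits of $N(v)+w$ determine both $v$ and $w$, so \eqref{eq:free} gives
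\[
|\Sigma|\geq\frac{p^d}{d^4}\cdot\frac{b^{m-d}}{4m}\geq\frac{b^m}{5^m}.
\]
Note that $\Sigma$ does not depend on the random choices.

Apply Lemma \ref{lem:tags}(ii) to $n$ modulo $q_h$. By \eqref{eq:plarge}, it yields at least $q_h^{1/5}\geq10^m$ elements $t_1\in T_h(m,1)$. For each of them, independently, $n-\tau_h(t_1)\in\Sigma$ with probability at least $5^{-m}/b$. Thus, outside an event of probability at most $\exp(-2^m/b)$, one of these elements satisfies
\begin{equation}\label{eq:target}
n=N(v)+w+\tau_h(t_1)
\end{equation}
for some $v$ and $w$ as above. We condition on a choice of all the translations for which this happens, and fix $t_1$, $v$ and $w$.

Apply Lemma \ref{lem:tags}(ii) modulo $q_{h-1}$ and $q_{h+1}$ as well. By the Chinese remainder theorem, there are residues $n_1,n_2,n_3$ modulo $Q$ with $n_1+n_2+n_3\equiv n$ and $t_h(n_1)=t_1$, such that $t_{h'}(n_l)\in T_{h'}(m,l)$ for all $l$ and all $h'\in\{h-1,h,h+1\}$.

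Now take one of the triples $(a_1,a_2,a_3)\in A_{d,1}\times A_{d,2}\times A_{d,3}$ with $\iota(a_1)+\iota(a_2)+\iota(a_3)=N(v)$. For integers $0\leq u_2,u_3<150Q$, put
\begin{align*}
z_1&:=\iota(a_1)+w-(u_2+u_3)b^{2^g}+\tau_h(t_1),\\
z_l&:=\iota(a_l)+u_l\,b^{2^g}\qquad(l=2,3).
\end{align*}
These integers are non-negative, and their sum is $n$ by \eqref{eq:target}. For each $l\in\{2,3\}$, exactly $150$ values of $u_l$ give $z_l\equiv n_l\pmod Q$. For any of these $150^2$ pairs we also have $z_1\equiv n_1\pmod Q$.

At least one such pair gives a generic representation. Indeed, let $(c_1,c_2,c_3)\in\{-2,\ldots,2\}^3$ be non-zero. If $c_1=c_2=c_3$, then $|\sum_lc_lz_l|\geq n$. Otherwise $\sum_lc_lz_l$ equals a constant plus
\[
\big((c_2-c_1)u_2+(c_3-c_1)u_3\big)b^{2^g}.
\]
Since $b^{2^g}>2n^{1/100}$, the pairs with $|\sum_lc_lz_l|\leq n^{1/100}$ lie on a single line, so there are at most $150$ of them. In all, at most $124\cdot150<150^2$ pairs are excluded. Fix one of the others.

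Each $z_l$ then exceeds $n^{1/100}\geq b^{m/100}$ and satisfies \eqref{eq:admissible}, so it is admissible for $a_l$. For $l\in\{2,3\}$, we have $\iota(a_l)<b^{d_l+3\kappa m}$ by \eqref{eq:free}, and $u_lb^{2^g}<b^{m/20}\leq b^{d_l}$. Lemma \ref{lem:sizes} now gives
\[
z_1z_2z_3\leq4n\,b^{d_2+d_3+6\kappa m}\leq4n^{19/8+\eps/2+6\kappa}\leq n^{19/8+\eps}.
\]

In the second step of Definition \ref{def:S0}, the integers chosen for $a_1,a_2,a_3$ are $z_1,z_2,z_3$ with probability at least $b^{-15\kappa d}$. There are at least $b^{\gamma d/2}$ triples $(a_1,a_2,a_3)$, and the corresponding events are independent by the second assertion of Lemma \ref{lem:popular}. The expected number that occur is at least $b^{0.35\gamma d}\geq n^{0.3\gamma}$. By Chernoff's inequality, at least $6n^{\gamma/4}$ of them occur, except with probability at most $\exp(-n^{\gamma/4})$. Since $z_2$ determines $a_2$, they give different ordered triples $(z_1,z_2,z_3)$, and hence at least $n^{\gamma/4}$ different sets.

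The two exceptional probabilities are summable over $n$, so the lemma follows from the Borel--Cantelli lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a set $S_0$ for which the conclusion of Lemma \ref{lem:basis} holds, and let $\mathcal R_n$ be the family of representations of $n$ given by that lemma. By Lemma \ref{lem:thinning}, some Sidon set $S\subset S_0$ contains a member of $\mathcal R_n$ for every large $n$.
\end{proof}

\appendix

\section{Auxiliary sets}\label{sec:appendix}

\begin{proof}[Proof of Lemma \ref{lem:tags}]
Let $B:=\lfloor\sqrt q\rfloor$, and choose a prime $\ell\equiv1\pmod3$ with $B/200\leq\ell\leq B/100$. Put $T:=\F_\ell$ and, for $t\in T$,
\[
D_t:=\big\{u+Bv:\ 0\leq u,v<B/2,\ \ u\equiv t\ \text{ and }\ v\equiv t^2\pmod\ell\big\}.
\]
These sets are non-empty, and they are disjoint modulo $q$.

The sum of two of their elements is less than $B^2\leq q$ and involves no carry in base $B$. So if $D_{t_1}+D_{t_2}$ meets $D_{t_3}+D_{t_4}$ modulo $q$, then $t_1+t_2=t_3+t_4$ and $t_1^2+t_2^2=t_3^2+t_4^2$ in $\F_\ell$. This implies (i).

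The numbers $\alpha+B\beta$, where $\alpha$ and $\beta$ are integers in $[B/5,13B/10]$, include $q$ consecutive integers. Given $n$, choose such $\alpha,\beta$ with $n\equiv\alpha+B\beta\pmod q$, and consider the system
\begin{equation}\label{eq:conic}
t_1+t_2+t_3=\alpha,\qquad t_1^2+t_2^2+t_3^2=\beta
\end{equation}
over $\F_\ell$. Every solution satisfies $n\in D_{t_1}+D_{t_2}+D_{t_3}$. To see this, take integers $u_1\equiv t_1$ and $u_2\equiv t_2$ within $\ell$ of $\alpha/3$. Then $u_3:=\alpha-u_1-u_2$ is congruent to $t_3$ and within $2\ell$ of $\alpha/3$, so all three lie in $[0,B/2)$. The digits $v_1,v_2,v_3$ are obtained from $\beta$ in the same way.

Substituting $t_1=\alpha/3+x$ and $t_2=\alpha/3+y$ turns \eqref{eq:conic} into
\[
2(x^2+xy+y^2)=\beta-\alpha^2/3 .
\]
As $\ell\equiv1\pmod3$, the left-hand side is a product of two independent linear forms, so there are at least $\ell-1$ solutions. At most six of them have two equal coordinates $t_l$. Any one coordinate determines the other two up to order. We can therefore select at least $\ell/7$ solutions whose coordinates, taken all together, are distinct.

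Finally, put each $t\in T$ in one of the $3|\mathcal M|$ classes $T(m,l)$, uniformly and independently at random. For fixed $n$ and $m$, each selected solution lies in $T(m,1)\times T(m,2)\times T(m,3)$ with probability $(3|\mathcal M|)^{-3}$, independently of the others. The expected number that do so is $\gg q^{1/2}(\log q)^{-6}$. By Chernoff's inequality, fewer than $q^{1/5}$ do so with probability at most $\exp(-q^{1/3})$. A union bound over $n$ and $m$ shows that some partition satisfies (ii).
\end{proof}

\end{document}
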